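\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bd}{\blacktriangledown}
\newcommand{\bu}{\blacktriangle}
\newcommand{\wdn}{\triangledown}
\newcommand{\wup}{\vartriangle}

\begin{document}
\title{Insertion operads of finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fauvet, Foissy and Manchon constructed four operads in which a finite poset
is inserted at a vertex of another one. We study all such operads, with
arbitrary coefficients, and show that they fall into exactly seven types.
One type consists of a single operad up to rescaling of the basis. Each of
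the six others contains a continuum of pairwise non-isomorphic operads.
Up to rescaling, the four original operads are exactly the hereditary ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All posets here are finite and nonempty. We identify a poset $\cC=(C,\le)$
with its Hasse diagram, which has an edge $x\to y$ whenever $y$ covers $x$.
A subset $B\subseteq C$ is \textsl{convex} if $x\le z\le y$ and $x,y\in B$
imply $z\in B$. Collapsing a nonempty convex subset to a point, and taking
the order generated by the old relations, yields a poset $\cC/B$. The induced
poset on $B$ is written $\cC|_B$. For posets $\cA,\cB$ and $a\in A$, let
$\Omega(\cA,a,\cB)$ be the set of posets $\cC$ on
$A\sqcup_aB=(A\setminus\{a\})\sqcup B$ in which $B$ is convex, $\cC|_B=\cB$
and $\cC/B=\cA$.

Let $\mathbb P$ be the linear species of posets over an arbitrary field
$\mathbf k$. Fauvet, Foissy and Manchon \cite{FFM} proved that the following
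partial compositions are operad structures on $\mathbb P$, and that the first
two are isomorphic.
\begin{itemize}
\item $\cA\circ_a\cB$ is the sum of all elements of $\Omega(\cA,a,\cB)$.
\item $\cA\bullet_a\cB$ is the element in which the vertices below (resp.\
above) $a$ lie below (resp.\ above) the whole of $B$.
\item $\cA\bd_a\cB$ is defined likewise, except that the vertices above $a$
lie only above the minimal elements of $\cB$.
\item $\bu$ is the conjugate of $\bd$ by order reversal.
\end{itemize}
Foissy \cite{F} related $\circ$ to operads of quasi-orders and oriented
graphs. Cheon, Choi, Giraudo and Mwafise \cite{CCGM} examined a finite list
of composition rules on naturally labelled posets. The three which they prove
to be operads correspond to $\bullet$, $\bd$ and $\bu$. To our knowledge, the
question of which other rules are possible has not been answered.

Call \textsl{insertion operad} any operad structure $\star$ on $\mathbb P$,
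with the one-point poset as unit, such that every $\cA\star_a\cB$ is a nonzero
linear combination of elements of $\Omega(\cA,a,\cB)$. We write
\[
\cA\star_a\cB=\sum_{\cC\in\Omega(\cA,a,\cB)}\lambda(\cC,B)\,\cC,
\]
and say that $B$ is \textsl{admissible} in $\cC$ if $\lambda(\cC,B)\ne0$.
A \textsl{rescaling} of $\star$ is obtained by replacing each basis vector
$\cC$ by $f(\cC)\cC$, where $f$ is an isomorphism invariant with values in
$\mathbf k^\times$, equal to $1$ on the one-point poset.

We say that $\star$ is \textsl{lower hereditary} if, whenever $B$ is
admissible in $\cC$ and $X\subseteq C$ meets $B$ in a nonempty lower set of
$\cC|_B$, the set $X\cap B$ is admissible in $\cC|_X$. \textsl{Upper
hereditary} is defined dually, and \textsl{hereditary} means one or the other.
In Section \ref{s:new} we construct three more insertion operads $\diamond$,
$\wdn$ and $\wup$. (The last two symbols have another meaning in \cite{FFM}.)

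\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Up to rescaling, every insertion operad has the same compositions in
arity three as exactly one of
$\circ,\diamond,\bullet,\bd,\bu,\wdn,\wup$. We call this one its
\textsl{type}.
\item Every insertion operad of type $\circ$ is a rescaling of $\circ$.
\item Each of the six other types contains $2^{\aleph_0}$ insertion operads
which are pairwise non-isomorphic as linear operads. In the types $\bullet$,
$\bd$, $\bu$ they can be chosen to be set operads.
\item An insertion operad is hereditary if and only if it is a rescaling of
$\circ$, $\bullet$, $\bd$ or $\bu$.
\end{enumerate}
\end{thm}

We do not enumerate the members of the six non-rigid types; by (3), no
countable list of them exists. For set operads the cardinal in (3) is the
largest possible. It is remarked in \cite{FFM} that $\circ$ does not restrict
to the pre-Lie operad of rooted trees \cite{CL}. We show that no insertion
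operad does (Corollary \ref{prelie}).

Section \ref{s:tools} contains general tools. The four parts of Theorem
\ref{main} are proved in Sections \ref{s:types}, \ref{s:rigid}, \ref{s:many}
and \ref{s:her} respectively.

\section{Generalities on insertion operads}\label{s:tools}

\subsection{The associativity axioms}
Put $\lambda(\cC,B)=0$ if $B$ is not convex. Taking the coefficient of $\cC$
in the nested and parallel associativity axioms gives
\begin{align}
\lambda(\cC,B')\,\lambda(\cC/B',B/B')&=\lambda(\cC,B)\,\lambda(\cC|_B,B')
&&\text{if }B'\subseteq B,\tag{N}\\
\lambda(\cC,B)\,\lambda(\cC/B,B')&=\lambda(\cC,B')\,\lambda(\cC/B',B)
&&\text{if }B\cap B'=\emptyset,\tag{P}
\end{align}
a product being zero as soon as its first factor is. If $a$ is isolated in
$\cA$, then $\Omega(\cA,a,\cB)$ has a single element. Hence
\begin{equation}\label{comp}
\text{every nonempty union of connected components is admissible.}
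\end{equation}
Rescaling by $f$ multiplies $\lambda(\cC,B)$ by $f(\cC/B)f(\cC|_B)/f(\cC)$.
Order reversal carries insertion operads to isomorphic insertion operads; we
refer to this as \textsl{duality}. We denote by $m$ the antichain on
$\{1,2\}$ and by $c$ the chain $1<2$.

\subsection{Degenerations}\label{s:deg}
Let $g$ be an integer-valued isomorphism invariant, zero on the one-point
poset, such that $g(\cC)\ge g(\cA)+g(\cB)$ for every term $\cC$ of every
$\cA\star_a\cB$. Then $g$ defines a filtration of the operad. The associated
graded operad is obtained by keeping only the terms for which equality holds.
We call it the \textsl{degeneration} of $\star$ along $g$. It is an insertion
operad provided that some term survives in each composition.

\subsection{Comparison of two insertion operads}
A subset $B\subseteq C$ is \textsl{proper} if $1<|B|<|C|$. Let $\star_0$ be an
insertion operad with coefficients in $\{0,1\}$, and let $\Gamma(\cC)$ be the
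graph whose vertices are the proper $\star_0$-admissible subsets of $\cC$.
We join $B$ and $B'$ if $B'\subset B$ and $B'$ is $\star_0$-admissible in
$\cC|_B$, or if they are disjoint and $B'$ is $\star_0$-admissible in $\cC/B$.

\begin{lem}\label{compare}
Suppose that $\Gamma(\cC)$ is connected or empty whenever $|C|\ge4$. Let
$\star$ be an insertion operad, with coefficients $\lambda$, which agrees with
$\star_0$ in arity three. There is an isomorphism invariant $t$ with values in
$\mathbf k$, equal to $1$ when $|C|\le3$, such that
\begin{equation}\label{t}
t(\cC)=\lambda(\cC,B)\,t(\cC/B)\,t(\cC|_B)
\quad\text{for all $\star_0$-admissible }B.
\end{equation}
In particular, if $\star$ and $\star_0$ have the same admissible sets, then
$\star$ is a rescaling of $\star_0$.
\end{lem}

\begin{proof}
We proceed by induction on $|C|\ge4$. For a vertex $B$ of $\Gamma(\cC)$, let
$t_B$ be the right-hand side of \eqref{t}. Suppose that $B'\subset B$ are
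joined. By (N) for $\star_0$, the set $B/B'$ is $\star_0$-admissible in
$\cC/B'$. Expand $t(\cC|_B)$ in $t_B$, and $t(\cC/B')$ in $t_{B'}$, by the
induction hypothesis. We obtain the two sides of (N), each multiplied by
$t(\cC/B)\,t(\cC|_B/B')\,t(\cC|_{B'})$. So $t_B=t_{B'}$. Disjoint joined sets
are treated in the same way with (P). Let $t(\cC)$ be the common value of the
$t_B$, or $1$ if $\Gamma(\cC)$ is empty.

If the admissible sets are the same, $t$ never vanishes by induction, and
rescaling by $t$ turns $\star$ into $\star_0$.
\end{proof}

\section{Three more operad structures on finite posets}\label{s:new}

\subsection{Reconnections}
Take the edges of $\cB$ and the edges of $\cA$ not incident to $a$. For each
edge of $\cA$ incident to $a$, choose a nonempty antichain of $\cB$, and add
the \textsl{copies} of this edge in which $a$ is replaced by an element of the
antichain. We call the resulting graph on $A\sqcup_aB$ a
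\textsl{reconnection}.

Every reconnection is the Hasse diagram of an element of $\Omega(\cA,a,\cB)$.
Indeed, it projects onto the diagram of $\cA$, so no directed path leaves $B$
and comes back. Thus it is acyclic and generates an order in
$\Omega(\cA,a,\cB)$. A directed path with the same endpoints as an edge not
contained in $B$ projects onto a single edge of $\cA$. By the antichain
condition, the path is reduced to the given edge.

Choosing the antichain $\min\cB$ for all edges gives $\cA\bd_a\cB$.

\subsection{The operad $\diamond$}
Let $\cA\diamond_a\cB$ be the sum of the reconnections in which all the
antichains are singletons. This is the familiar rule of the
Kontsevich--Willwacher graph operad (see \cite{AGKT}, and \cite{F} for
oriented graphs), applied to Hasse diagrams.

\begin{prop}
The compositions $\diamond_a$ define an insertion operad.
\end{prop}

\begin{proof}
Let $e$ count edges, and let $\cC\in\Omega(\cA,a,\cB)$. The edges of $\cC$
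inside $B$ are those of $\cB$. The images of the others generate the order of
$\cA$, hence include all the edges of $\cA$. So $e(\cC)\ge e(\cA)+e(\cB)$,
with equality exactly for the terms of $\cA\diamond_a\cB$. Thus $\diamond$ is
the degeneration of $\circ$ along $e$.
\end{proof}

\subsection{The operads $\wdn$ and $\wup$}
The \textsl{height} $h(x)$ is the greatest length of a directed path ending at
$x$. The \textsl{span} of an edge $x\to y$ is $h(y)-h(x)$, and an edge is
\textsl{tight} if its span is $1$. Let $\cA\wdn_a\cB$ be the sum of the
reconnections such that:
\begin{itemize}
\item all the antichains are contained in $\min\cB$;
\item if $a$ is not minimal, each element of $\min\cB$ is the head of a copy
of a tight edge.
\end{itemize}
One of these is $\cA\bd_a\cB$. In each of them, the vertices of
$A\setminus\{a\}$ keep their heights, and $b\in B$ has height
$h_{\cA}(a)+h_{\cB}(b)$. Hence all edges and copies of edges keep their spans.
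We define $\wup$ as the dual of $\wdn$.

\begin{prop}\label{psi}
The compositions $\wdn_a$ define an insertion operad, isomorphic to
$(\mathbb P,\bd)$.
\end{prop}

\begin{proof}
We adapt the change of basis by which $\circ$ and $\bullet$ are compared in
\cite{FFM}. Write $\cA'\sqsubseteq\cA$ if $\cA'$ is a spanning subgraph of
$\cA$ with the same heights. Equivalently, each non-minimal vertex of $\cA$
keeps a tight incoming edge. The map
$\Psi(\cA)=\sum_{\cA'\sqsubseteq\cA}\cA'$ is unitriangular, so it is enough to
prove
\[
\Psi(\cA\bd_a\cB)=\Psi(\cA)\wdn_a\Psi(\cB).
\]
Let $\cC\sqsubseteq\cA\bd_a\cB$. Let $\cB'$ consist of its edges inside $B$,
and $\cA'$ of the images of its other edges. A tight edge entering
$B\setminus\min\cB$ is a tight edge of $\cB$, and a tight edge entering any
other vertex projects to a tight edge of $\cA$. Hence $\cB'\sqsubseteq\cB$,
$\cA'\sqsubseteq\cA$, and $\cC$ is a term of $\cA'\wdn_a\cB'$. Conversely,
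every term of such a composition is a spanning subgraph of $\cA\bd_a\cB$ with
the same heights, and it determines $\cA'$ and $\cB'$.
\end{proof}

\section{The seven types}\label{s:types}

Let $L$ be the three-element chain, let $V=(1<2,\,1<3)$, let $\Lambda$ be its
dual, and let $E=(1<2;\,3)$ be an edge together with an isolated point. The
coefficients in arity three are:
\begin{itemize}
\item $\mu$, for a pair in the antichain;
\item $\nu=\lambda(E,12)$, $\delta=\lambda(E,13)$, $\delta'=\lambda(E,23)$;
\item $\alpha$ and $\alpha'$, for the lower and the upper pair of $L$;
\item $\beta$ and $\gamma'$, for an edge and for the maximal elements of $V$;
\item $\beta'$ and $\gamma$, for an edge and for the minimal elements of
$\Lambda$.
\end{itemize}
Thus $c\star_1c$, $c\star_1m$, $c\star_2c$, $c\star_2m$ have coefficients
$(\alpha,\beta)$, $(\gamma,\delta)$, $(\alpha',\beta')$, $(\gamma',\delta')$
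respectively. None of these four pairs is $(0,0)$, and $\mu\nu\neq0$. Duality
exchanges primed and unprimed letters. Our seven operads have $\mu=\nu=1$ and:
\[
\begin{array}{c|cccc|cccc}
&\alpha&\beta&\gamma&\delta&\alpha'&\beta'&\gamma'&\delta'\\\hline
\circ&1&1&1&1&1&1&1&1\\
\diamond&1&1&0&1&1&1&0&1\\
\bullet&1&0&1&0&1&0&1&0\\
\bd&0&1&1&0&1&0&1&0\\
\bu&1&0&1&0&0&1&1&0\\
\wdn&0&1&1&1&1&0&1&0\\
\wup&1&0&1&0&0&1&1&1
\end{array}
\]
When a poset $\cC$ is specified, we abbreviate $\lambda(\cC,X)$ to $[X]$.

\begin{lem}\label{l:edges}
We have $\delta,\delta'\in\{0,\nu\}$. In the poset $(1<2;\,3<4)$, the scalar
$s=[12]=[34]$ is nonzero and
\begin{equation}\label{twoedges}
[13]\beta=s\delta,\quad [24]\beta'=s\delta',\quad [13]\gamma'=[24]\gamma,
\quad [23]\alpha=[23]\alpha'=s\delta\delta'/\nu.
\end{equation}
\end{lem}

\begin{proof}
In $(1<2;\,3;\,4)$, (N) and (P) give $[123]\nu=[12]\mu=[34]\nu$, which is
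nonzero by \eqref{comp}. Moreover (N) gives $[13]\nu=[123]\delta$ and
$[13]\delta=[134]\mu=[34]\delta$. Hence $\delta^2=\nu\delta$, and dually
$\delta'^2=\nu\delta'$.

In $(1<2;\,3<4)$, (N) for the three pairs contained in $123$ reads
\[
s\delta=[123]\nu,\qquad [13]\beta=[123]\delta,\qquad [23]\alpha=[123]\delta'.
\]
These equations, their duals, and (P) for $13$ and $24$ yield
\eqref{twoedges}.
\end{proof}

\begin{lem}\label{l:assoc}
If $\beta'=0$, then $\delta'=0$, and either $\alpha=0$, or $\beta=0$ and
$\alpha=\alpha'$.
\end{lem}

\begin{proof}
By \eqref{twoedges} we have $\delta'=0$, so $\alpha'\gamma'\ne0$. Put
$p=\alpha/\alpha'$, $q=\beta/\gamma'$ and $y*z=p\,c(y,z)+q\,m(y,z)$. Then
$c(c(x,y),z)=c(x,y*z)$ holds in the operad. Consequently
\[
c(x,(y*z)*u)=c(c(c(x,y),z),u)=c(x,y*(z*u)).
\]
The map $\cB\mapsto c\star_2\cB$ is injective, since it sends distinct posets
to nonzero vectors with disjoint supports. So $*$ is associative. Comparing
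the coefficients of $y<z<u$ gives $p^2\alpha=p^2\alpha'$, and comparing those
of $(y<z;\,u)$ gives $pq\nu=pq\delta'=0$.
\end{proof}

\begin{lem}\label{l:mixed}
If $\delta=\delta'=0$, then $\beta\beta'=0$.
\end{lem}

\begin{proof}
We have $\gamma\gamma'\ne0$. Suppose that $\beta\beta'\neq0$. Insert $c$ at a
minimal vertex of $\Lambda$. As the result is nonzero, the pair $12$ is
admissible in at least one of
\[
N=(1<2,\ 1<4,\ 3<4),\qquad G=(1<2<4,\ 3<4).
\]
In $N$, (N) gives $[12]\beta'=[124]\beta$, $[24]\beta'=[124]\gamma'$ and
$[24]\beta'=[234]\delta'=0$, whence $[12]=0$. So $[12]\neq0$ in $G$.

In $G$ we have $[12]\beta'=[124]\alpha$, so $\alpha\ne0$ and $[124]\ne0$. Our
hypotheses are self-dual, so $\alpha'\neq0$ as well. Next,
$[24]\beta'=[124]\alpha'$ by (N) and $[24]\gamma=[13]\alpha'$ by (P), so
$[13]\ne0$. This contradicts $[13]\alpha=[123]\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
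Up to duality, there are three cases.
\begin{itemize}
\item $\delta=\delta'=\nu$. Then \eqref{twoedges} gives $\beta\beta'\ne0$,
$\alpha=\alpha'\neq0$ and $\gamma'/\beta=\gamma/\beta'$. The zeros are those
of row $\circ$ or row $\diamond$.
\item $\delta=\nu$ and $\delta'=0$. Then $\gamma'\ne0$, and \eqref{twoedges}
gives successively $[13]\beta\ne0$, $[24]\gamma\neq0$ and $\beta'=0$. By Lemma
\ref{l:assoc}, $\alpha=0$. The zeros are those of row $\wdn$.
\item $\delta=\delta'=0$. By Lemma \ref{l:mixed} and duality we may assume
$\beta'=0$. By Lemma \ref{l:assoc}, either the zeros are those of row $\bd$,
or they are those of row $\bullet$ and $\alpha=\alpha'$.
\end{itemize}
In all cases the nonzero coefficients attached to $E$ are equal, and so are
those attached to $L$. Take $f(c)=1$. Choose $f(m)$ so that
$\beta=\gamma'f(m)$ if $\beta\gamma'\ne0$, and $\beta'=\gamma f(m)$ if
$\beta'\gamma\neq0$. Both requirements occur together only in row $\circ$,
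where they agree. Each three-element poset now carries only one nonzero value,
which its own rescaling brings to $1$. Finally, the seven rows have distinct
sets of zeros, and rescaling preserves zeros.
\end{proof}

\begin{cor}\label{prelie}
No insertion operad restricts to the pre-Lie operad on rooted trees.
\end{cor}

\begin{proof}
This would require $(\alpha,\beta,\alpha',\beta')=(1,1,1,0)$, or the dual
pattern if roots are taken to be maximal. Neither occurs in the table.
\end{proof}

\section{Rigidity of the operad $\circ$}\label{s:rigid}

\begin{lem}
For $\star_0=\circ$, the graph $\Gamma(\cC)$ is connected when $n=|C|\ge4$.
\end{lem}

\begin{proof}
Intervals of a linear extension of $\cC$ are convex. Conversely, a convex set
$B$ is such an interval: list first the elements outside $B$ which are below
some element of $B$, then $B$, then the rest. In a fixed linear extension,
every proper interval lies in $[1,n-1]$ or in $[2,n]$, and both contain
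$[2,n-1]$. So all its proper intervals belong to one component of
$\Gamma(\cC)$. Any two linear extensions are related by a sequence of adjacent
transpositions, and two consecutive ones share the transposed pair as an
interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
After rescaling, $\star$ agrees with $\circ$ in arity three. Lemma
\ref{compare} provides $t$ satisfying \eqref{t} for all convex $B$. It
suffices to show that $t$ never vanishes, for then rescaling by $t$ makes all
coefficients equal to $1$.

If $\cD$ is a disjoint union of points and copies of $c$, then $t(\cD)\ne0$ by
\eqref{comp}, \eqref{t} and induction. Given $\cC$, let $\cD$ have one point
for each vertex of $\cC$ and one copy of $c$ for each edge. The natural map
$\cD\to\cC$ is strictly increasing. Collapse its fibres one after another. At
each stage the induced map remains strictly increasing, so the next fibre is
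an antichain and is therefore convex. The final poset is $\cC$. By \eqref{t},
a quotient of a poset with $t\ne0$ has $t\neq0$. Hence $t(\cC)\ne0$.
\end{proof}

\section{Uncountable families of insertion operads}\label{s:many}

\subsection{Markings and blocks}
A \textsl{marking} $D$ assigns to each poset $\cB$ a nonempty lower set
$D(\cB)$, compatibly with isomorphisms. Let $\cA\star^D_a\cB$ be the element
of $\Omega(\cA,a,\cB)$ in which the vertices below $a$ lie below all of $B$,
and the vertices above $a$ lie above exactly $D(\cB)$. The markings
$D(\cB)=B$ and $D=\min$ give $\bullet$ and $\bd$.

Parallel associativity always holds: when $\cB,\cB'$ are inserted at $a,a'$,
in either order, we have $b<b'$ if and only if $a<a'$ and $b\in D(\cB)$. Write
$X[a\leftarrow Y]$ for $(X\setminus\{a\})\cup Y$ if $a\in X$, and for $X$
otherwise. Nested associativity, for the insertion of $\cA\star^D_a\cB$ into
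any poset, follows at once from
\begin{equation}\tag{M}
D(\cA\star^D_a\cB)=D(\cA)[a\leftarrow D(\cB)].
\end{equation}

We write $D(M)$ for $D(\cC|_M)$. A nonempty set $M\subseteq C$ is a
\textsl{block} if $\cC=(\cC/M)\star^D\cC|_M$. Equivalently, each $z\notin M$
is of one of three kinds:
\begin{enumerate}
\item[(i)] below all of $M$;
\item[(ii)] incomparable with all of $M$;
\item[(iii)] above $D(M)$ and incomparable with $M\setminus D(M)$.
\end{enumerate}
Blocks with $D(M)=M$ are modules in the sense of Gallai \cite{G}. The analysis
of overlaps below is modelled on the classical one for modules.

Suppose that $D$ is defined, and satisfies (M), on the posets smaller than
$\cC$. For a proper block $M$, the set
\[
D_M(\cC)=D(\cC/M)[M\leftarrow D(M)]
\]
is a nonempty lower set of $\cC$. We record two facts.
\begin{itemize}
\item A subset $M'\subset M$ is a block of $\cC$ if and only if it is a block
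of $\cC|_M$. In that case $M/M'$ is a block of $\cC/M'$. This follows from
nested associativity, which uses (M) only for $\cC|_M$.
\item A block $M'$ disjoint from $M$ is a block of $\cC/M$. Indeed, if some
element of $M$ is below (resp.\ above) some element of $M'$, then the point
$M$ is of kind (i) (resp.\ (iii)) for $M'$.
\end{itemize}
In both situations, if $M'$ is a proper block, applying (M) to the smaller
posets gives $D_M(\cC)=D_{M'}(\cC)$. We call a minimal proper block an
\textsl{atom}. An atom has no proper block of its own. In particular, a
disconnected atom is a copy of $m$.

\subsection{The types $\bullet$, $\bd$ and $\bu$}\label{s:fence}
For $k\ge1$, let $F_k$ be the zigzag poset with $4k+3$ elements and both ends
minimal. Its middle element $i$ is maximal and covers two elements $j,j'$. Fix
$\varepsilon\in\{\bullet,\bd\}$ and $S\subseteq\{1,2,\dots\}$. We define
$D=D_{\varepsilon,S}$ by induction on the size. If $\cC$ has a proper block
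$M$, we put $D(\cC)=D_M(\cC)$. If it has none, we put
\[
D(\cC)=\begin{cases}
\min\cC&\text{if }\cC\cong c\text{ and }\varepsilon=\bd,\\
\{j,i,j'\}&\text{if }\cC\cong F_k\text{ with }k\in S,\\
C&\text{otherwise.}
\end{cases}
\]
The next lemma will show that the choice of $M$ does not matter.

\begin{lem}\label{overlap}
Let $D$ be $\min$ or $D_{\varepsilon,S}$, assumed well defined and satisfying
{\rm(M)} on the posets smaller than $\cC$. Let $M\ne M'$ be intersecting atoms
of $\cC$, and $W=M\cup M'$. Up to exchanging $M$ and $M'$, one of the
following holds:
\begin{enumerate}
\item[(a)] $W$ is a three-element antichain;
\item[(b)] $D(c)=\min c$ and $W\cong V$;
\item[(c)] $D\ne\min$ and $M'=\{i<w\}$, where $w\notin M$, the element $i$ is
maximal in $M$, and $D(M)=\{x\in M: x\le i\}$.
\end{enumerate}
Moreover $D_M(W)=D_{M'}(W)$, and $W$ is a block if $W\ne C$.
\end{lem}

\begin{proof}
The sets $I=M\cap M'$, $R=M\setminus M'$ and $R'=M'\setminus M$ are nonempty.

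\emph{First case: $r<r'$ for some $r\in R$, $r'\in R'$.} Then $r$ is below all
of $M'$, so all elements of $R'$ are of kind (iii) for $M$. Hence $R'$ is a
block of $M'$, and $R'=\{w\}$. The set $D(M)\cap R$ contains $r$. Its elements
are below $w$, hence below all of $M'$. There are three possibilities.
\begin{itemize}
\item $D=\min$, or $M\cong c$ with $D(M)=\min M$. As $r$ is below $I$, we have
$D(M)\subseteq R$. So $w$ is incomparable with $I$, and $M'=\{q,w\}\cong m$.
The elements of $R\setminus D(M)$ are incomparable with $w$, hence with $q$.
Thus $q$ is above exactly $\min R$, and $R$ is a block of $M$. So $|R|=1$ and
(b) holds.
\item $D(M)=M$. Then all of $R$ is below $I$, so $I$ is a block of $M$. Hence
$I=\{i\}$ and (c) holds.
\item $M\cong F_k$ and $D(M)=\{j,i,j'\}$. Being above $r$, the elements of $I$
are maximal in $M$. So $j,j'\in R$, and both are below $I$. This forces
$I=\{i\}$, and (c) holds.
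\end{itemize}

\emph{Second case: no element of $R$ is comparable with an element of $R'$.}
Then no element of $W$ is of kind (i) for either atom. If all of $R'$ is of
kind (ii) for $M$, then $M'\cong m$ and $D(M')=M'$. So all of $R$ is of kind
(ii) for $M'$, and (a) holds. By symmetry we may now assume that $R$ and $R'$
both contain elements of kind (iii). This forces $D(M)\cup D(M')\subseteq I$.

If $D=\min$, then $\min M=\min M'=\min I$, so $I$ is a block of $M$, hence a
point. This point is the least element of $M$ and of $M'$. So $R$ and $R'$ are
blocks of $M$ and $M'$, hence points, and (b) holds.

Otherwise each of $M,M'$ is a copy of $c$ or a zigzag, and contains no
three-element chain. If $M$ were a zigzag, an element of $R'$ above $D(M)$
would complete $j<i$ to such a chain in $M'$. So $M\cong c$, likewise
$M'\cong c$, and (b) holds.

\emph{The last assertions.} In cases (a) and (c) we have $W/M'\cong M$, and
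both $D_M(W)$ and $D_{M'}(W)$ equal $D(M)\cup D(M')$. In case (b) both equal
$\min W$. Now let $z\notin W$. If $z$ is below an element of $W$, it is of
kind (i) for both atoms, hence for $W$. Assume that it is not. In cases (a)
and (c), $D(M)$ meets $D(M')$, so $z$ has the same kind for $M$ and $M'$, and
it has this kind for $W$. In case (b), one atom is an edge $p<q$, so
$z\not>q$. The other atom is $\{p,w\}$ or $\{q,w\}$, and in either case
$z\not>w$. So $z$ is of kind (ii) or (iii) for $W$.
\end{proof}

\begin{prop}\label{setfamily}
The marking $D_{\varepsilon,S}$ is well defined and gives a set operad of type
$\varepsilon$. For fixed $\varepsilon$, distinct sets $S$ give non-isomorphic
linear operads.
\end{prop}

\begin{proof}
\emph{First step.} We show by induction on $|C|$ that $D_M(\cC)$ does not
depend on the proper block $M$, which gives (M). Every proper block contains
an atom, so it suffices to compare two atoms $M,M'$. We have already treated
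disjoint ones. If they meet, apply Lemma \ref{overlap}: either $W=C$ and we
are done, or $W$ is a proper block and $D_M(\cC)=D_W(\cC)=D_{M'}(\cC)$. The
type depends only on $D(m)$ and $D(c)$, so it is $\varepsilon$.

\emph{Second step: $F_k$ has no proper block.} Let $M$ be an atom of $F_k$. A
path with at least four vertices has no proper module, so $D(M)\neq M$. Thus
$M$ is an edge or a smaller zigzag. As $F_k$ has no three-element chain, no
element is of kind (i). This excludes an edge, whose top covers a second
element. If $M$ is a zigzag, no element is of kind (iii) either, contrary to
the connectedness of $F_k$.

\emph{Last step.} An isomorphism of linear operads preserves the span of the
compositions of two elements of arity at least two. For our operads, this span
has as basis the posets with a proper block. Let $k$ be the least element of
the symmetric difference of $S$ and $S'$, say $k\in S$, and put $n=4k+3$. The
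two markings agree on all posets of size at most $n$ except $F_k$. Hence, up
to relabelling, the only composition of arity $n+1$ on which the two operads
differ is $c\star_1F_k$.

For $S$, this composition equals $F_k\star_ic$, which is also a composition
for $S'$. For $S'$, it is the poset $H$ obtained by adding a greatest element
$u$ to $F_k$. We claim that $H$ has no proper block $M$ for $S$. If
$u\notin M$, then $M=F_k$ by the second step, but $u$ is above all of $F_k$
while $D(F_k)\neq F_k$. If $u\in M$, all of $F_k\setminus M$ is below all of
$F_k\cap M$, and both sets are nonempty. This is impossible in $F_k$. So in
arity $n+1$ the span is strictly smaller for $S$ than for $S'$.
\end{proof}

\subsection{The types $\diamond$, $\wdn$ and $\wup$}
We say that $x\in\mathbb P_A$ is a \textsl{derivation at $a$} if
\[
x\star_am(u,v)=m(x_u,v)+m(x_v,u),
\]
where $x_u$ is $x$ with $a$ renamed $u$. Let $d_n(\star)$ be the dimension of
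the space of derivations at $1$ in $\mathbb P_{\{1,\dots,n\}}$.

\begin{lem}\label{der}
The integer $d_n$ counts the posets which are derivations at $1$. It is an
isomorphism invariant among the insertion operads with $\alpha'\ne0$.
\end{lem}

\begin{proof}
For $x=\cA$, both sides of the equation are supported on $\Omega(\cA,a,m)$.
These sets are disjoint for distinct $\cA$, which proves the first claim. A
commutative element of arity two has the form
$x*y=p\,m(x,y)+q\,(c(x,y)+c(y,x))$. The chain $z<x<y$ has coefficient
$q^2\alpha'$ in $(x*y)*z$ and $0$ in $x*(y*z)$, so associativity forces $q=0$.
An isomorphism therefore sends $m$ to a nonzero multiple of $m$, and it
preserves derivations.
\end{proof}

\begin{lem}\label{functions}
Let $\star$ be $\diamond$ or $\wdn$. For $k\ge3$ there are posets $Z_k$, of
strictly increasing sizes at least $5$, and isomorphism invariants $g_k$ with
integer values, such that:
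\begin{enumerate}
\item $g_k(\cC)\ge g_k(\cA)+g_k(\cB)$ for each term $\cC$ of $\cA\star_a\cB$,
with equality if $g_k(\cA)=g_k(\cB)=0$;
\item each composition has a term for which equality holds for all $k$;
\item $g_k(\cA)=0$ if $|A|<|Z_k|$, and $g_l(Z_k)=0$ for $l\neq k$;
\item for some non-isolated vertex $a$, the sum $Z_k\star_am(u,v)$ has more
than two terms, and equality for $g_k$ holds only for the two terms in which
$u$ or $v$ is isolated.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The operad $\wdn$.} Let $g_k$ count the edges of span $k$. Let $Z_k$ be
the chain $v_0<\dots<v_k$ together with an extra minimal vertex $a\to v_k$.
Statement (1) holds because copies of edges keep their spans. For (2), attach
each tight edge at $a$ to all of $\min\cB$, and each other edge at $a$ to a
single minimal element. An edge of span $k\ge2$ requires at least $k+2$
vertices, which gives (3). The sum in (4) has three terms, one of which has
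two edges of span $k$.

\emph{The operad $\diamond$.} Start from the crown with $k$ sources and $k$
sinks, whose diagram is a $2k$-cycle. Add two sources and two sinks, called
universal, and join each of them to all the vertices on the other side. This
is $Z_k$. Let $-g_k(\cC)$ be the number of directed subgraphs of $\cC$, not
necessarily induced, isomorphic to $Z_k$.

Let $\cC$ be a term of $\cA\diamond_a\cB$ and $Z$ such a subgraph. A vertex
outside $B$ has at most one neighbour in $B$. So if $B$ contains two sources
of $Z$, it contains the universal sinks, then all sources, then all of $Z$.
The same holds for two sinks. Suppose that $B\cap Z$ consists of a source $p$
and a sink $q$. Choose a universal source $p'\neq p$ and a universal sink
$q'\ne q$. Then $p'\to a\to q'$ and $p'\to q'$ are edges of $\cA$, which is
impossible in a Hasse diagram.

Hence $Z$ either lies in $B$, or meets $B$ in at most one vertex and projects
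isomorphically into $\cA$. Distinct edges not inside $B$ have distinct images,
so (1) follows. For (2), attach all the edges at $a$ to the same vertex.

For $k\ge3$ the universal vertices of $Z_k$ have degree $k+2>4$ and the others
have degree $4$. An embedding of $Z_l$ into $Z_k$ therefore embeds the
$2l$-cycle into the $2k$-cycle, so $l=k$. This gives (3). For (4) take any
vertex $a$. A term containing a copy of $Z_k$ must use all its edges for this
copy, so $u$ or $v$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Proposition \ref{setfamily} and duality, it remains to treat the types
$\diamond$ and $\wdn$. Let $\star$ be one of these two operads. For
$S\subseteq\{3,4,\dots\}$, let $\star^S$ be its degeneration along
$\sum_{k\in S}g_k$. A term survives if and only if equality holds for every
$k\in S$. By Lemma \ref{functions}, $\star^S$ is an insertion operad which
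agrees with $\star$ in arity three.

Let $k$ be the least element of the symmetric difference of $S$ and $S'$, say
$k\in S$, and put $n=|Z_k|$. If $|A|=n$, the functions $g_l$ with $l>k$ impose
no condition on $\cA\star_am$. So $\cA\star^S_am$ is a nonempty subsum of
$\cA\star^{S'}_am$, symmetric in $u$ and $v$. Hence a poset of size $n$ which
is a derivation for $\star^{S'}$ is also one for $\star^S$. By statements (1),
(3) and (4) of Lemma \ref{functions}, $Z_k$ is a derivation at $a$ for
$\star^S$ but not for $\star^{S'}$. Thus $d_n(\star^S)>d_n(\star^{S'})$, and
Lemma \ref{der} concludes the proof.
\end{proof}

\section{Hereditary insertion operads}\label{s:her}

\begin{lem}\label{scalars}
An insertion operad with the same admissible sets as $\bullet$ (resp.\ $\bd$)
is a rescaling of $\bullet$ (resp.\ $\bd$).
\end{lem}

\begin{proof}
By Theorem \ref{main}(1) we may assume agreement in arity three. The two
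operads come from the markings $D_{\bullet,\emptyset}$ and $\min$. For these,
Lemma \ref{overlap} gives $|W|=3$: in case (c), $i$ is the greatest element of
$M$, so $M\setminus\{i\}$ is a block of $M$ and $|M|=2$. If $|C|\ge4$, two
atoms are therefore disjoint or contained in a common proper block. Hence
$\Gamma(\cC)$ is connected or empty, and Lemma \ref{compare} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The operads $\circ$, $\bullet$ and $\bd$ are lower hereditary, the last one
because the minimal elements of a lower set of $\cB$ are minimal in $\cB$.
Dually, $\bu$ is upper hereditary. Rescaling preserves these properties.

For the converse, we may assume by duality that $\star$ is lower hereditary.
We go through the types, the type $\circ$ being settled by Theorem
\ref{main}(2).

\emph{Types $\wdn$ and $\wup$ are impossible.} By \eqref{twoedges}, both $13$
and $24$ are admissible in $(1<2;\,3<4)$. Deleting a vertex outside each of
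these pairs gives $\delta\delta'\ne0$, contrary to the table.

\emph{Type $\diamond$ is impossible.} Let $\cC=(1<3,\ 2<3;\ 4<5)$ and
$\cC'=\cC|_{1234}$. We use (N) repeatedly. The component $123$ is admissible
in $\cC$ and $\delta\neq0$, so $1234$ is admissible in $\cC$. In $\cC'$, the
following sets are admissible in turn: $123$ by \eqref{comp}, $23$ since
$\beta'\ne0$, $234$ since $\delta'\neq0$, and $34$ since $\delta'\ne0$.
Consequently $1234/34$ is admissible in $\cC/34$. This quotient is $\Lambda$
with a greatest element $5$ added. Deleting the top of $\Lambda$ shows that
$12$ is admissible in $(1<5,\ 2<5)$. This contradicts $\gamma=0$.

\emph{Type $\bu$ is impossible.} Take a term of $c\star_2E$, where
$E=(1<2;\,3)$, and call the remaining vertex $z$. Restricting to $\{z,1,2\}$
and using $\alpha'=0$, we see that $z\not<1$. Restricting to $\{z,1,3\}$ and
using $\delta'=0$, we see that $z\not<3$. So $z$ is below $2$ only. The pair
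$12$ is admissible in $E$, so by (N) the pair $\{12,3\}$ is admissible in
$(z<12;\,3)$. This contradicts $\delta'=0$.

In the two remaining types we show that every admissible set $B$ of a poset
$\cC$ is a block for the corresponding marking. As compositions are nonzero,
the admissible sets are then exactly the blocks, and Lemma \ref{scalars}
applies. By heredity, we may assume that $C=B\cup\{z\}$.

\emph{Type $\bullet$.} We show by induction on $|B|$ that $B$ is a module. For
$|B|=2$, this says that $\beta=\beta'=\delta=\delta'=0$. Let $|B|\ge3$. If $B$
has two maximal elements $u,u'$, then $z$ is related uniformly to
$B\setminus\{u\}$ and to $B\setminus\{u'\}$, by heredity and induction. These
sets meet, so $B$ is a module.

Otherwise $B$ has a greatest element $u$. Put $B_0=B\setminus\{u\}$. By
induction, $\cC|_B$ is the only possible term of $c\star_1\cC|_{B_0}$, so
$B_0$ is admissible in $\cC|_B$. By (N), $B_0$ is admissible in $\cC$ and
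$B/B_0$ is admissible in $\cC/B_0$. Both are modules by induction, hence so is
$B$.

\emph{Type $\bd$.} Suppose first that $z$ is below some element of $B$. Take a
term $\cC'$ of $c\star_1\cC$, with new vertex $w$. By (N), $B$ is admissible
in $\cC'$, and $\cC'/B$ is a term of $c\star_1c$. As $\alpha=0$, this term is
$V$. So $w>z$, and $w$ is incomparable with $B$. Since $\gamma'\ne0$, (N)
shows that $B\cup\{w\}$ is admissible in $\cC'$. For $b$ minimal in $B$,
restrict to $\{z,b,w\}$. As $\delta'=0$, we get $z<b$. So $z$ is below all of
$B$.

Suppose now that $z$ is above some element of $B$, hence above a minimal one
$p$. For any other minimal element $p'$, restrict to $\{p,p',z\}$. As
$\delta=0$, we get $p'<z$. So $z$ is above all of $\min B$.

If $z$ were above a non-minimal element of $B$, it would be above an element
$u$ of height one in $\cC|_B$. By heredity we may then assume that
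$B=B_0\cup\{u\}$, where $B_0$ is the antichain of elements below $u$. By the
previous paragraph, $\cC|_B$ is the only possible term of
$c\star_1\cC|_{B_0}$, so $B_0$ is admissible in $\cC|_B$. By (N), the lower
pair of the chain $B_0<u<z$ is admissible, contrary to $\alpha=0$. Hence $z$
is above exactly $\min B$, and $B$ is a block.
\end{proof}

\begin{rmk}
All the set operads of Paragraph \ref{s:fence} satisfy the heredity condition
for the subsets $X$ which contain $B$. So stability under deletion of vertices
outside $B$ would not suffice in Theorem \ref{main}(4), even for set operads.
\end{rmk}

\begin{thebibliography}{9}
\bibitem{AGKT} J.-C. Aval, S. Giraudo, T. Karaboghossian, A. Tanasa,
\textsl{Graph insertion operads}, arXiv:2002.10926.
\bibitem{CL} F. Chapoton, M. Livernet, \textsl{Pre-Lie algebras and the rooted
trees operad}, Int. Math. Res. Not. (2001), no. 8, 395--408.
\bibitem{CCGM} G.-S. Cheon, H. J. Choi, S. Giraudo, A. M. Mwafise,
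\textsl{Operads of poset matrices}, Electron. J. Combin. \textbf{33}(2)
(2026), P2.37; see also arXiv:2401.06814.
\bibitem{FFM} F. Fauvet, L. Foissy, D. Manchon, \textsl{Operads of finite
posets}, Electron. J. Combin. \textbf{25}(1) (2018), P1.44; arXiv:1604.08149.
\bibitem{F} L. Foissy, \textsl{Algebraic structures associated to operads},
arXiv:1702.05344.
\bibitem{G} T. Gallai, \textsl{Transitiv orientierbare Graphen}, Acta Math.
Acad. Sci. Hungar. \textbf{18} (1967), 25--66.
\end{thebibliography}

\end{document}
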